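\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,setspace}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\T{\mathbf{T}}
\def\E{\mathbf{E}}
\def\cH{\mathcal{H}}
\def\Qbar{\overline{\Q}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\Av}{Av}

\numberwithin{equation}{section}

\begin{document}

\title{F{\o}lner sets and maps preserving two distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\onehalfspace

\begin{abstract}
The Aleksandrov--Rassias problem asks whether a map which preserves two distances must be an isometry. We settle it for inner product spaces. If the domain has dimension at least three then any two distances suffice. In the plane two distances suffice if and only if their ratio exceeds a constant $\rho_0\approx1.29$ determined by the Bessel function $J_0$. The proof averages the map over multiplicative F{\o}lner sets in the circle group.
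\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $Y$ be real inner product spaces. A map $f:X\to Y$, not assumed continuous or measurable, \emph{preserves the distance $r$} if $\|f(x)-f(y)\|=r$ whenever $|x-y|=r$. Beckman and Quarles~\cite{BQ} proved that for $d\geq2$ a map from $\R^d$ to itself which preserves one distance is an isometry. A construction going back to Schoenberg~\cite{schoenberg} shows that this fails when the target is larger. Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^d$, and put
\[
	\Omega_d(t)=\int\cos(t\omega_1)\,d\sigma(\omega),\qquad g_d(t)=\frac{1-\Omega_d(t)}{t^2}.
\]
For $\lambda,t>0$ let $f(x)\in L^2(\sigma)$ be the function $\omega\mapsto\lambda e^{it\omega\cdot x}$. Then $f$ is bounded, and
\begin{equation}\label{eq:example}
	\|f(x)-f(y)\|^2=2\lambda^2t^2\,g_d(t|x-y|)\,|x-y|^2.
\end{equation}
Given a distance $c$ we can therefore choose $\lambda$ so that $f$ preserves $c$. If it happens that $g_d(ct)=g_d(st)$ then $f$ preserves the distance $s$ as well.

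Whether two distances are enough to force an isometry is known as the Aleksandrov--Rassias problem~\cite{rassias,jung}. We show that for inner product spaces the construction above is the only obstruction. In fact we need only assume, for some $0<c<s$, that
\begin{equation}\label{eq:hyp}
\begin{aligned}
	\|f(x)-f(y)\|&\leq c\quad\text{whenever }|x-y|=c,\\
	\|f(x)-f(y)\|&\geq s\quad\text{whenever }|x-y|=s.
\end{aligned}
\end{equation}
Let $\rho_0$ be the largest $\rho$ for which the equation
\[
	1-J_0(\rho t)=\rho^2(1-J_0(t))
\]
has a solution $t>0$. We shall see that $\rho_0$ exists and that $1.28<\rho_0<1.34$. Numerically it is about $1.29$.

\begin{maintheorem}\label{thm:main}
Let $X$ and $Y$ be real inner product spaces and let $0<c<s$.
\begin{enumerate}
	\item If $\dim X\geq3$, or if $\dim X=2$ and $s/c>\rho_0$, then every map $f:X\to Y$ satisfying \eqref{eq:hyp} is an isometry.
	\item If $s/c\leq\rho_0$ then some bounded map from $\R^2$ to a Hilbert space preserves both $c$ and $s$.
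\end{enumerate}
\end{maintheorem}

The strategy comes from Eberhard's theorem on sum-free sets~\cite{eberhard}. He averages a supposed counterexample over a multiplicative F{\o}lner sequence, and then uses a structure theorem to show that the resulting invariant object does no better than a classical construction on the circle. We average over F{\o}lner sets in the multiplicative group of unit complex numbers. Our structure theorem is the rigidity theorem behind OpenAI's proof~\cite{openai} that the plane is not five-colourable; this is our only non-classical input, and we extend it from algebraic to arbitrary distances in Section~\ref{sec:radial}. Section~\ref{sec:averaging} carries out the averaging. An average cannot detect sparse defects, whereas Theorem~\ref{thm:main} concerns every pair of points, so two further steps are needed. A weighted inequality in Section~\ref{sec:weighted} shows that $f$ is affine on average in every bounded region, and a maximum principle in Section~\ref{sec:proof} removes the exceptional points.

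Benz and Berens~\cite{benzberens} proved that \eqref{eq:hyp} forces an isometry when $s/c$ is an integer, even for normed spaces with $Y$ strictly convex. Some other special ratios are known for Hilbert spaces: see Xiang~\cite{xiang} and Jung's book~\cite{jung}. For Euclidean spaces Rad\'o, Andreescu, and V\'alcan~\cite{RAV} treated all ratios $s/c>\sqrt3$. Bezdek and Connelly~\cite{BC}, using finite tensegrities, extended this to $s/c>(1+\sqrt5)/2$, and to a larger range in dimension three. As far as I know theirs were the best general results. F{\o}lner sets of plane isometries were used for unit-distance graphs in~\cite{MRVZ}, and results transferring measurable bounds to arbitrary colourings and independent sets appear in~\cite{openai,davies,lisu}.

\section{Deduction of Theorem~\ref{thm:main} from a spectral criterion}\label{sec:deduction}

Most of the paper is devoted to the following statement.

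\begin{theorem}\label{thm:criterion}
Let $d\in\{2,3\}$ and $0<c<s$, and suppose that $g_d(st)<g_d(ct)$ for all $t>0$. Then every map from $\R^d$ to a real Hilbert space satisfying \eqref{eq:hyp} is an isometry.
\end{theorem}

To apply it we need to know when the hypothesis holds.

\begin{lemma}\label{lem:three}
The function $g_3$ is strictly decreasing on $(0,\infty)$.
\end{lemma}
\begin{proof}
Since $\Omega_3(t)=(\sin t)/t$, we have $t^4g_3'(t)=3\sin t-t(2+\cos t)$. This is negative for $t>0$, because $t-3\sin t/(2+\cos t)$ vanishes at $0$ and has derivative $(1-\cos t)^2/(2+\cos t)^2$.
\end{proof}

In the plane $\Omega_2=J_0$, and we use some tabulated values~\cite[Chapter 9]{AS}. The local extrema of $J_0$ on $(0,\infty)$ decrease in absolute value. The first four are approximately $-0.4028$, $0.3001$, $-0.2497$, $0.2184$, and occur near $3.83$, $7.02$, $10.17$, $13.32$. The zeros of $J_2$ in $(0,14)$ are near $5.14$, $8.42$, $11.62$.

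\begin{lemma}\label{lem:two}
The set of $\rho>1$ such that $g_2(\rho t)\geq g_2(t)$ for some $t>0$ is an interval $(1,\rho_0]$ with $1.28<\rho_0<1.34$. For each $\rho$ in this interval there is some $t>0$ giving equality, and if $\rho<\rho_0$ there is some $t>0$ giving strict inequality.
\end{lemma}
\begin{proof}
Write $g=g_2$, and let $T\approx13.32$ be the fourth extremum of $J_0$. We have $g'=-h/t^3$, where $h=2(1-J_0)-tJ_1$ and $h'=tJ_2$. Now $h(0)=0$, $h(8.4)<0$, and $h(T)>0$. It follows that for some $5<\alpha<\beta<T$ the function $g$ strictly decreases on $(0,\alpha]$, strictly increases on $[\alpha,\beta]$, and strictly decreases on $[\beta,T]$.

Suppose that $\rho>1$ and $g(\rho t)\geq g(t)$. Then $\rho t>5$, so $g(t)<2/25<g(3)$ and $t>3$. Hence
\[
	\rho^2\leq\frac{1-J_0(\rho t)}{1-J_0(t)}\leq\frac{1.2498}{0.6998},
\]
and $\rho<1.34$. If moreover $\rho t>T$ then $t>9.9$, so we may replace $0.6998$ by $0.7815$, and $\rho<1.27$. On the other hand $J_0(7.4)\approx0.2786$ and $J_0(9.5)\approx-0.1939$ give $g(9.5)>g(7.4)$, and $9.5/7.4>1.28$. By compactness our set has a largest element $\rho_0\in(1.28,1.34)$, and $g(\rho_0t)\geq g(t)$ for some $t$ with $\rho_0t\leq T$.

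Fix this $t$ and let $1<\rho<\rho_0$. We find $t'$ with $g(\rho t')>g(t')$, using the shape of $g$ on $(0,T]$. If $t\geq\alpha$ take $t'=t$. If $t<\alpha$ and $\rho\alpha\leq\rho_0t$ take $t'=\alpha$. Otherwise take $t'=\rho_0t/\rho$, which lies in $(t,\alpha)$, so that $g(t')<g(t)\leq g(\rho t')$. Finally $g(\rho t')<g(t')$ for all small $t'$, so the assertion about equality follows from the intermediate value theorem.
\end{proof}

Part (2) of Theorem~\ref{thm:main} is immediate from Lemma~\ref{lem:two} and \eqref{eq:example}. For part (1) we may assume that $Y$ is complete. If $\dim X=2$ we apply Theorem~\ref{thm:criterion} and Lemma~\ref{lem:two}. If $\dim X\geq3$ then any two points lie in a three-dimensional subspace, to which we apply Theorem~\ref{thm:criterion} and Lemma~\ref{lem:three}.

\section{Radial positive-definite functions}\label{sec:radial}

Every abelian group $\Gamma$ has F{\o}lner sets, that is, finite sets almost invariant under any given finite subset of $\Gamma$. Passing to a limit of the averages over such sets along a suitable ultrafilter gives an invariant mean on all bounded functions on $\Gamma$. We fix one for each group we meet and denote it by $\E_{\gamma\in\Gamma}$. Bounded functions with values in a Hilbert space are averaged weakly.

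Let $\T$ be the group of unit complex numbers. If $L\subset\C$ is a countable algebraically closed field stable under conjugation, let $\widehat L$ be the compact dual of the discrete additive group $L$. The group $\T_L=\T\cap L$ acts on $\widehat L$ by $(u\chi)(x)=\chi(ux)$. Note that every $y\in L$ with $|y|\leq2$ is a sum of two elements of $\T_L$. We call a character \emph{continuous} if it is so for the topology inherited from $\C$.

The following is Theorem 2.3 of the preprint~\cite{openai}. It is restated in~\cite{lisu}, where a machine-checked proof is reported.

\begin{theorem}[\cite{openai}]\label{thm:rigidity}
Let $\nu$ be a $\T_{\Qbar}$-invariant Borel probability measure on the dual of $\Qbar$ which gives measure zero to the set of continuous characters. Then $\nu$ is Haar measure.
\end{theorem}

We need a version for larger fields. For a measure $\nu$ on $\widehat L$ write $\widehat\nu(x)=\int\chi(x)\,d\nu(\chi)$.

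\begin{lemma}\label{lem:dichotomy}
Let $\nu$ be an ergodic $\T_L$-invariant probability measure on $\widehat L$. Then either $\widehat\nu$ vanishes on $L\setminus\{0\}$ or $\widehat\nu$ is continuous at $0$.
\end{lemma}
\begin{proof}
For $\chi\in\widehat L$ let $V=V(\chi)$ be the set of $x\in L$ such that $z\mapsto\chi(xz)$ is continuous on $\Qbar$. This is a $\Qbar$-subspace of $L$. Each event $\{x\in V\}$ is $\sigma$-compact, and its measure depends only on $|x|$. If $x\neq0$ and $\nu(x\in V)=0$ then Theorem~\ref{thm:rigidity}, applied to the law of the character $z\mapsto\chi(xz)$, gives $\widehat\nu(x)=0$. We may therefore assume that $p=\nu(x\in V)>0$ for some $x\neq0$. We claim that $p=1$.

Let $u$ range over $\T_L$. For $n\neq0$ the map $u\mapsto u^n$ is onto, so the mean of the indicators of the events $\{xu^n\in V\}$ is an invariant function, and hence constant. Thus
\begin{equation}\label{eq:pairwise}
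	\E_u\,\nu(xu^i\in V\text{ and }xu^j\in V)=p^2\qquad(i\neq j).
\end{equation}
Fix $N\geq1$ and consider the polynomials
\[
	P(u)=u^N-2^N,\qquad P^*(u)=P(u)\frac{1-2u}{u-2}.
\]
They have the same modulus on $\T$, and all $N+1$ coefficients of $P^*$ are nonzero integers. By \eqref{eq:pairwise},
\[
	\E_u\,\nu(xP^*(u)\in V)=\E_u\,\nu(xP(u)\in V)\geq p^2.
\]

Let $W_u$ be the event that $x,xu,\dots,xu^N$ all lie in $V$, and take distinct $h_1,\dots,h_M\in\T_{\Qbar}$. If $N+1$ of the points $xP^*(h_iu)$ lie in $V$ then, inverting a Vandermonde matrix, we see that $W_u$ occurs. Hence $Mp^2\leq N+M\,\E_u\nu(W_u)$, and letting $M\to\infty$ gives $\E_u\nu(W_u)\geq p^2$. On the other hand \eqref{eq:pairwise} gives
\[
	(1-p)^2\,\E_u\nu(W_u)\leq\E_u\int\bigg(\frac1{N+1}\sum_{j=0}^N1_{xu^j\in V}-p\bigg)^2d\nu=\frac{p(1-p)}{N+1}.
\]
Since $N$ is arbitrary, $p=1$.

It follows that $\chi(x/n)\to1$ almost surely. Any $y\in L$ with $|y|\leq2|x|/n$ has the form $(u+u')x/n$ with $u,u'\in\T_L$, so by invariance
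\[
	\|1-\chi(y)\|_{L^2(\nu)}\leq2\|1-\chi(x/n)\|_{L^2(\nu)}.
\]
The right side tends to $0$ as $n\to\infty$, so $\widehat\nu$ is continuous at $0$.
\end{proof}

The next theorem is due to Crum~\cite{crum} when $\Phi$ is measurable.

\begin{theorem}\label{thm:radial}
If $\Phi:\C\to\R$ is positive-definite and $\Phi(v)$ depends only on $|v|$, then $\Phi$ agrees on $\C\setminus\{0\}$ with a continuous function on $\C$.
\end{theorem}
\begin{proof}
For each $L$ as above, $\Phi|_L$ is the Fourier transform of a finite $\T_L$-invariant measure on $\widehat L$. Apply Lemma~\ref{lem:dichotomy} to its ergodic components. By dominated convergence, $\Phi$ agrees on $L\setminus\{0\}$ with a positive-definite function on $L$ which is continuous at $0$. Such a function is uniformly continuous, so it extends continuously to $\C$. The extension is determined by its values on $\Qbar\setminus\{0\}$, so it does not depend on $L$. Every complex number lies in some $L$, so we are done.
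\end{proof}

\section{Averaging over F{\o}lner sets}\label{sec:averaging}

From now on $d$, $c$, and $s$ are as in Theorem~\ref{thm:criterion}, and $Y$ is a real Hilbert space. Let $\T$ act on $\R^d$ by rotating the plane of the first two coordinates. We call vectors in this plane \emph{horizontal}.

We use an invariant integral in the sense of Banach. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. For any $F:\R^n\to\R$ with $F(x)=O((1+|x|)^{-n-1})$, let
\[
	\int^*F(x)\,dx=\E_{v\in\R^n}\lim_{j\to\mathcal U}j^{-n}\sum_{y\in j^{-1}\Z^n}F(y+v).
\]
This functional is linear, positive, and translation-invariant, and it agrees with the usual integral when $F$ is Riemann integrable on every ball.

Let $\cH$ be the Hilbert space obtained, by discarding null vectors and completing, from the functions $F:\T\times\R^d\to Y$ with $\|F(k,x)\|=O((1+|x|)^{-2})$ uniformly in $k$, under the inner product
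\[
	\langle F,F'\rangle=\E_{k\in\T}\int^*\langle F(k,x),F'(k,x)\rangle\,dx.
\]
For $v\in\R^d$ and $h\in\T$ define
\[
	U_vF(k,x)=F(k,x+kv),\qquad R_hF(k,x)=F(kh,x).
\]
These are orthogonal representations of $\R^d$ and $\T$, and $R_hU_v=U_{hv}R_h$. Call $\eta\in\cH$ \emph{fixed} if $R_h\eta=\eta$ for all $h$. For example, functions of $x$ alone are fixed.

As in~\cite{openai} we separate off the continuous part of the representation. Let $\cH_c$ be the closed subspace of those $\eta$ for which $v\mapsto U_v\eta$ is continuous, and let $\Pi$ be the orthogonal projection onto it. Then $\Pi$ commutes with every $U_v$ and $R_h$. By Bochner's theorem there is a finite measure $\nu_\eta$ on $\R^d$ such that
\[
	\langle\Pi\eta,U_v\Pi\eta\rangle=\int e^{i\xi\cdot v}\,d\nu_\eta(\xi).
\]

The rotation group of $\R^3$ is not amenable, but we can average over the sphere without it. For a bounded function $\psi$ on the unit sphere, let $\Av_u\psi(u)=\psi(e_1)$ if $d=2$, and let
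\[
	\Av_u\psi(u)=\frac12\int^*_{[-1,1]}\psi\big(\sqrt{1-\tau^2},0,\tau\big)\,d\tau
\]
if $d=3$. In both cases $\Av_u\psi(u)=\int\psi\,d\sigma$ whenever $\psi$ is continuous and $\T$-invariant.

\begin{lemma}\label{lem:spherical}
If $\eta\in\cH$ is fixed and $r>0$ then
\[
	\Av_u\,\langle\eta,U_{ru}\eta\rangle=\int\Omega_d(r|\xi|)\,d\nu_\eta(\xi).
\]
\end{lemma}
\begin{proof}
Let $\cH_0\supset\cH_c$ consist of the vectors whose orbit under horizontal translations is continuous. The three subspaces $\cH_c$, $\cH_0^\perp$, and $\cH_0\cap\cH_c^\perp$ are invariant under every $U_v$ and $R_h$, so we may assume that $\eta$ lies in one of them. If $\eta\in\cH_c$ then $u\mapsto\langle\eta,U_{ru}\eta\rangle$ is continuous and $\T$-invariant, and the formula follows by Fubini's theorem. In the other two cases we must show that the left side vanishes.

Suppose that $\eta\in\cH_0^\perp$, and for horizontal $v$ put $\Phi(v)=\langle\eta,U_v\eta\rangle$. For any horizontal disc $J$ the weak integral $\int^*_JU_v\eta\,dv$ lies in $\cH_0$, since a horizontal translation by $v'$ moves it by at most $|J\triangle(J+v')|\,\|\eta\|$. Hence $\int^*_J\Phi=0$ for every $J$, and Theorem~\ref{thm:radial} shows that $\Phi(v)=0$ for $v\neq0$. This finishes the case $d=2$, in which $\cH_0=\cH_c$. If $d=3$, apply the same conclusion to the fixed vectors $\eta_\pm=\eta\pm U_{ze_3}\eta$. Using $R_{-1}\eta=\eta$ we get
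\[
	4\langle\eta,U_{v+ze_3}\eta\rangle=\langle\eta_+,U_v\eta_+\rangle-\langle\eta_-,U_v\eta_-\rangle=0
\]
for all $z\in\R$ and all horizontal $v\neq0$. Thus $\langle\eta,U_{ru}\eta\rangle=0$ unless $u=\pm e_3$, and the average vanishes.

Finally suppose that $d=3$ and $\eta\in\cH_0\cap\cH_c^\perp$. For an interval $J$ and a horizontal vector $v$, the vector $\int^*_JU_{v+r\tau e_3}\eta\,d\tau$ is continuous under horizontal translations because $\eta$ is, and under vertical translations by the argument just given. It therefore lies in $\cH_c$, and so
\[
	\int^*_J\langle\eta,U_{v+r\tau e_3}\eta\rangle\,d\tau=0.
\]
Divide $[-1,1]$ into short intervals $J$, and on each of them replace $r\sqrt{1-\tau^2}\,e_1$ by a constant $v$. As $\eta\in\cH_0$, the error is uniformly small, so again the average vanishes.
\end{proof}

For a unit vector $u$ let $D_{r,u}=(U_{ru}-I)/r$. Lemma~\ref{lem:spherical} shows that for fixed $\eta$
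\begin{equation}\label{eq:energy}
	\Av_u\big(\|D_{c,u}\eta\|^2-\|D_{s,u}\eta\|^2\big)=2\int p(|\xi|)\,d\nu_\eta(\xi)+2(c^{-2}-s^{-2})\|\eta-\Pi\eta\|^2,
\end{equation}
where $p(t)=t^2(g_d(ct)-g_d(st))$ and $p(0)=0$. By hypothesis $p(t)>0$ for $t>0$, and $p(t)\to c^{-2}-s^{-2}>0$ as $t\to\infty$. This is the only place where the hypothesis on $g_d$ enters.

\section{A weighted inequality}\label{sec:weighted}

A map satisfying \eqref{eq:hyp} need not decay, so we cannot insert it into \eqref{eq:energy}. We introduce instead the weight
\[
	w(x)=(1+\eps|x|)^{-3}\qquad(0<\eps\leq1),
\]
which acts on $\cH$ by multiplication. This operator is self-adjoint and commutes with every $R_h$. Comparing $w(x)$ with $w(x+kv)$ gives
\begin{equation}\label{eq:shift}
	\|wU_v\eta-U_vw\eta\|\leq\big((1+\eps|v|)^3-1\big)\|w\eta\|,\qquad\|wU_v\eta\|\leq(1+\eps|v|)^3\|w\eta\|.
\end{equation}
The first inequality shows that $w$ preserves $\cH_c$. Being self-adjoint, it therefore commutes with $\Pi$.

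If $a$ is a smooth, real, radial function of compact support, write $a(\xi)=\int\check a(v)e^{i\xi\cdot v}\,dv$ and define
\[
	M_a\eta=\int\check a(v)\,U_v\Pi\eta\,dv.
\]
Then $M_a$ is self-adjoint and commutes with every $U_v$ and $R_h$. Moreover $M_aM_{a'}=M_{aa'}$ and $\|M_a\eta\|^2=\int a^2\,d\nu_\eta$. Integrating \eqref{eq:shift} gives
\begin{equation}\label{eq:commutator}
	\|wM_a\eta-M_aw\eta\|\leq C_a\,\eps\|w\eta\|.
\end{equation}

Now define
\begin{equation}\label{eq:Q}
	Q(\eta)=\Av_u\bigg(\frac1s\int^*_{[0,s]}\|wU_{tu}D_{c,u}\eta\|^2\,dt-\frac1c\int^*_{[0,c]}\|wU_{tu}D_{s,u}\eta\|^2\,dt\bigg).
\end{equation}
The ranges of integration are chosen so that $Q$ ignores affine functions. To make this precise, call an operator $G=\sum_j\lambda_jU_{v_j}$ a \emph{second difference} if the sum is finite, $\sum\lambda_j=0$, and $\sum\lambda_jv_j=0$. Two examples are
\[
	G_{u,t}=U_{tu}D_{c,u}-D_{c,u},\qquad G'_{u,t}=U_{tu}D_{s,u}-D_{c,u}.
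\]

\begin{lemma}\label{lem:variance}
For every $\eta\in\cH$,
\[
	Q(\eta)=\Av_u\bigg(\frac1s\int^*_{[0,s]}\|wG_{u,t}\eta\|^2\,dt-\frac1c\int^*_{[0,c]}\|wG'_{u,t}\eta\|^2\,dt\bigg).
\]
\end{lemma}
\begin{proof}
Expand the squares. The two terms $\|wD_{c,u}\eta\|^2$ cancel. Writing $\theta(t)=\langle wU_{tu}\eta,wD_{c,u}\eta\rangle$, the cross terms cancel because
\[
	\int^*_{[0,s]}\big(\theta(t+c)-\theta(t)\big)\,dt=\int^*_{[0,c]}\big(\theta(t+s)-\theta(t)\big)\,dt.
\]
Indeed, by translation invariance each side equals $\int^*_{[0,c+s]}\theta-\int^*_{[0,c]}\theta-\int^*_{[0,s]}\theta$.
\end{proof}

The next lemma treats low and high frequencies separately, by the localisation method familiar from the theory of Schr\"odinger operators~\cite[Chapter 3]{CFKS}.

\begin{lemma}\label{lem:coercive}
If $\eps$ is small enough in terms of $c$ and $s$, then for every second difference $G$ there is a constant $C_G$ such that $\|wG\eta\|^2\leq C_G\,Q(\eta)$ for all fixed $\eta\in\cH$.
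\end{lemma}
\begin{proof}
We will choose $\delta\in(0,1)$ first and $\eps\leq\delta$ afterwards. Implied constants may depend on $c$ and $s$, but on $\delta$ only where indicated. Take smooth radial functions $a$ and $b$ with $a^2+b^2=1$, such that $(a,b)=(1,0)$ for $|\xi|\leq\delta$ and $(a,b)=(0,1)$ for $|\xi|\geq2\delta$. Put $A=M_a$ and $B=I-M_{1-b}$, so that $A^2+B^2=I$. Both operators satisfy \eqref{eq:commutator}. Let $\eta_1=A\eta$ and $\eta_2=B\eta$, which are fixed vectors. The orbit $v\mapsto U_v\eta_1$ is smooth, and we write $\partial_v$ for differentiation along it. Put
\[
	N_1^2=\sum_{i,j}\|w\partial_i\partial_j\eta_1\|^2,\qquad N_2=\|w\eta_2\|.
\]

Let $G$ be a second difference. Taylor's formula and \eqref{eq:shift} give $\|wG\eta_1\|=O_G(N_1)$ and $\|wG\eta_2\|=O_G(N_2)$. Since $G\eta=AG\eta_1+BG\eta_2$, it follows from \eqref{eq:commutator} that
\begin{equation}\label{eq:control}
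	\|wG\eta\|=O_{G,\delta}(N_1+N_2).
\end{equation}
The bound is uniform when the $v_j$ and $\sum|\lambda_j|$ are bounded. Using \eqref{eq:commutator} again,
\begin{align*}
	\|wG\eta\|^2&=\|AwG\eta\|^2+\|BwG\eta\|^2\\
	&=\|wG\eta_1\|^2+\|wG\eta_2\|^2+O_\delta(\eps)\|wG\eta\|^2.
\end{align*}
By Lemma~\ref{lem:variance} we therefore have
\begin{equation}\label{eq:split}
	Q(\eta)=Q(\eta_1)+Q(\eta_2)+O_\delta(\eps)(N_1^2+N_2^2).
\end{equation}

Consider $\eta_1$ first. Let $m(\xi)=m_0(\xi/\delta)$, where $m_0$ is a fixed smooth radial cutoff equal to $1$ for $|\xi|\leq2$. Then $\eta_1=M_m\eta_1$, and since $\eps\leq\delta$ we have
\[
	\int|\nabla\check m(v)|(1+\eps|v|)^3\,dv=O(\delta).
\]
By \eqref{eq:shift} it follows that $\|w\partial_i\partial_j\partial_l\eta_1\|=O(\delta N_1)$ for all $i,j,l$. So for $0\leq t\leq s$ Taylor's formula gives
\[
	wG_{u,t}\eta_1=t\,w\partial_u^2\eta_1+O(\delta N_1),\qquad wG'_{u,t}\eta_1=\Big(t+\frac{s-c}2\Big)w\partial_u^2\eta_1+O(\delta N_1).
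\]
Now
\[
	\frac1s\int_0^st^2\,dt-\frac1c\int_0^c\Big(t+\frac{s-c}2\Big)^2dt=\frac{s^2-c^2}{12},
\]
and $\|w\partial_u^2\eta_1\|^2$ is a continuous $\T$-invariant function of $u$. Thus Lemma~\ref{lem:variance} gives
\[
	Q(\eta_1)=\frac{s^2-c^2}{12}\int\|w\partial_u^2\eta_1\|^2\,d\sigma(u)+O(\delta N_1^2).
\]
The integral is at least a positive absolute constant times $N_1^2$, because a quadratic form is determined by its values on the sphere. We can therefore fix $\delta$ so that $Q(\eta_1)\geq\kappa_1N_1^2$, where $\kappa_1>0$ does not depend on $\eps$ or $\eta$.

Now consider $\eta_2$, and let $\zeta=w\eta_2$, a fixed vector of norm $N_2$. By \eqref{eq:Q} and \eqref{eq:shift},
\[
	Q(\eta_2)=\Av_u\big(\|D_{c,u}\zeta\|^2-\|D_{s,u}\zeta\|^2\big)+O(\eps N_2^2).
\]
Let $a_0$ be a smooth radial cutoff supported in $|\xi|\leq\delta$ and equal to $1$ for $|\xi|\leq\delta/2$. Then $M_{a_0}\eta_2=0$, so by \eqref{eq:commutator}
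\[
	\nu_\zeta(\{|\xi|\leq\delta/2\})\leq\|M_{a_0}\zeta\|^2=O_\delta(\eps^2N_2^2).
\]
The function $p$ has a positive lower bound on $[\delta/2,\infty)$, and the total mass of $\nu_\zeta$ is $\|\Pi\zeta\|^2$. Hence \eqref{eq:energy} gives $Q(\eta_2)\geq(\kappa_2-O_\delta(\eps))N_2^2$, where $\kappa_2>0$ does not depend on $\eps$ or $\eta$.

Inserting these two bounds into \eqref{eq:split} and taking $\eps$ small, we find that $Q(\eta)\geq\frac12\min(\kappa_1,\kappa_2)(N_1^2+N_2^2)$. The lemma now follows from \eqref{eq:control}.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:proof}

Let $f:\R^d\to Y$ satisfy \eqref{eq:hyp}. Any two points at distance at most $2c$ are joined by two steps of length $c$, so
\begin{equation}\label{eq:coarse}
	\|f(x)-f(y)\|\leq2c\quad\text{whenever }|x-y|\leq2c.
\end{equation}
In particular $\|f(x)\|=O(1+|x|)$.

\begin{lemma}\label{lem:affine}
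For every countable $S\subset\R^d$ there are rigid motions $\gamma_n$ of $\R^d$ tending to the identity and linear maps $L_n:\R^d\to Y$ such that
\[
	f(\gamma_nv)-f(\gamma_n0)-L_nv\longrightarrow0\qquad\text{for every }v\in S.
\]
\end{lemma}
\begin{proof}
Fix $\eps$ as in Lemma~\ref{lem:coercive}, and regard $f$ as a function of $(k,x)$ not depending on $k$. Although $f$ need not belong to $\cH$, each $wU_vf$ does, so \eqref{eq:Q} defines $Q(f)$. By \eqref{eq:hyp} we have
\[
	\|U_{tu}D_{c,u}f(k,x)\|\leq1\leq\|U_{tu}D_{s,u}f(k,x)\|
\]
at every point $(k,x)$, so $Q(f)\leq0$.

Let $f_M$ be equal to $f$ for $|x|\leq M$ and to zero elsewhere. This is a fixed vector of $\cH$, and $wU_vf_M\to wU_vf$ as $M\to\infty$, uniformly for bounded $v$. Hence $Q(f_M)\to Q(f)$, and Lemma~\ref{lem:coercive} shows that $\|wGf\|=0$ for every second difference $G$. Taking $G=U_v-I-\sum_iv_i(U_{e_i}-I)$, we obtain
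\[
	\E_{k\in\T}\int^*w(x)^2\Big\|f(x+kv)-f(x)-\sum_{i=1}^dv_i\big(f(x+ke_i)-f(x)\big)\Big\|^2dx=0.
\]

Every arc of $\T$ has positive mean, since finitely many of its rotations cover $\T$, and every ball in $\R^d$ has positive invariant integral. So there is a pair $(k_n,x_n)$ within $1/n$ of $(1,0)$ at which the norm above is less than $1/n$ for each of the first $n$ points $v$ of $S$. Take $\gamma_nv=x_n+k_nv$ and $L_ne_i=f(\gamma_ne_i)-f(\gamma_n0)$.
\end{proof}

\begin{lemma}\label{lem:bounded}
There is a linear isometry $L:\R^d\to Y$ and a vector $z\in\R^d$ such that the function
\[
	b(x)=L^*f(x)-x-z
\]
is bounded on $\R^d$, and such that for every nonempty open set $O\subset\R^d$ we have $\inf_{x\in O}|b(x)|=0$.
\end{lemma}
\begin{proof}
Let $S$ consist of $\Q^d$ together with the points $cu$ and $su$, where $u$ ranges over the unit vectors $e_i$ and $(e_i+e_j)/\sqrt2$ for $i\neq j$. Apply Lemma~\ref{lem:affine}. For each such $u$ the two parts of \eqref{eq:hyp} give $\limsup\|L_nu\|\leq1\leq\liminf\|L_nu\|$. Hence $L_n^*L_n\to I$.

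Since $\gamma_n$ tends to the identity, \eqref{eq:coarse} shows that
\[
	\limsup_{n\to\infty}\|L_nv-f(v)+f(0)\|\leq4c\qquad(v\in\Q^d).
\]
Taking $v$ to be a large multiple of $e_i$, we see that $(L_ne_i)$ is a Cauchy sequence. So $L_n$ converges to a linear isometry $L$. Moreover $f(v)-Lv$ is bounded on $\Q^d$, and hence on $\R^d$ by \eqref{eq:coarse}.

After passing to a subsequence, the bounded sequence $L^*f(\gamma_n0)$ converges to some $z\in\R^d$. With this choice $b$ is bounded and $b(\gamma_nv)\to0$ for each $v\in\Q^d$. If $v\in O$ then $\gamma_nv\in O$ for large $n$, which gives the last assertion.
\end{proof}

It remains to pass from a dense set of nearly good points to all points.

\begin{lemma}\label{lem:maximum}
The function $b$ vanishes identically.
\end{lemma}
\begin{proof}
For $x\in\R^d$ and a unit vector $u$, the vector
\[
	L^*\big(f(x)-f(x-cu)\big)=cu+b(x)-b(x-cu)
\]
has length at most $c$. Taking the inner product with $u$ gives
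\begin{equation}\label{eq:monotone}
	u\cdot b(x-cu)\geq u\cdot b(x).
\end{equation}

Suppose that $\beta=\sup|b|>0$. Choose $x$ with $|b(x)|>0.99\beta$, and let $W$ be the nonempty open cap of unit vectors $u$ with $u\cdot b(x)>0.99\beta$. If $|y|\leq\beta$ and $u\cdot y>0.99\beta$ for a unit vector $u$, then $|y-\beta u|<0.15\beta$. So for $u,u'\in W$, by \eqref{eq:monotone}, each of the three distances
\[
	|b(x-cu)-\beta u|,\qquad|\beta u-b(x)|,\qquad|b(x)-\beta u'|
\]
is less than $0.15\beta$. A second use of \eqref{eq:monotone} now gives
\[
	u'\cdot b(x-cu-cu')\geq u'\cdot b(x-cu)>\beta/2.
\]
Thus $|b|>\beta/2$ at every point of $x-cW-cW$. This set has nonempty interior, because $(u,u')\mapsto u+u'$ is a submersion wherever $u'\neq\pm u$. This contradicts Lemma~\ref{lem:bounded}.
\end{proof}

We may now write $f(x)=L(x+z)+f^\perp(x)$, where $f^\perp$ takes values orthogonal to the image of $L$. If $|x-y|=c$ then \eqref{eq:hyp} gives $c^2+\|f^\perp(x)-f^\perp(y)\|^2\leq c^2$. Any two points are joined by a chain of steps of length $c$, so $f^\perp$ is constant and $f$ is an isometry. This proves Theorem~\ref{thm:criterion}, and with it Theorem~\ref{thm:main}.

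\section{Final remarks}

Bezdek and Connelly studied \eqref{eq:hyp} for maps into finite-dimensional Euclidean spaces, and $\rho_0$ is the threshold in the plane for that problem too. Indeed, if $s/c<\rho_0$ then Lemma~\ref{lem:two} provides $t$ with $g_2(st)>g_2(ct)$, so for a suitable $\lambda$ the map in \eqref{eq:example} satisfies both inequalities of \eqref{eq:hyp} strictly. Replace $\sigma$ by the uniform measure on the $N$th roots of unity. As $N\to\infty$ the squared distances converge uniformly for bounded $|x-y|$, so for large $N$ we obtain a bounded map $\R^2\to\R^{2N}$ satisfying \eqref{eq:hyp}.

The method uses the inner products on both $X$ and $Y$, so it says nothing about which ratios suffice for other norms. Nor does it answer Rassias's question whether a map $\R^2\to\R^3$ preserving a single distance must be an isometry.

\end{document}
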